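\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\hL}{hL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ap}{ap}
\newcommand{\rest}{{\restriction}}
\newcommand{\pr}{\le^{\mathrm{pr}}}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Sharp partition relations at successor cardinals}
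\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02, 03E35; Secondary 03E04, 54A25}
\keywords{partition relations, successors of singular cardinals, forcing, spread, hereditary density, hereditary Lindel\"of degree}

\begin{abstract}
We prove that $\mu^+\not\to(\mu^+,\cf(\mu)+2)^2$ for a singular strong limit $\mu$ if $2^\mu=\mu^+$, and for any value of $2^\mu$ if $\mu$ is not a limit of weakly inaccessible cardinals. So the Erd\H os--Rado theorem is sharp there. In particular $\aleph_{\omega+1}\not\to(\aleph_{\omega+1},\omega+2)^2$ if $\aleph_\omega$ is a strong limit, and even if just $\mathfrak b_{\aleph_n}\le\aleph_{\omega+1}$ for infinitely many $n$. In the positive direction, for regular $\kappa$ we force $2^\kappa$ to be large together with the half-graph relation $\kappa^{++}\to(\kappa^{++},(\kappa^+;\kappa^+)_\kappa)^2$. Hence the continuum can be arbitrarily large while every regular space $X$ of countable spread has $\hd(X),\hL(X)\le\aleph_1$. This bound is optimal.
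\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction.

\smallskip
\noindent\S1\quad A criterion for negative partition relations.
\begin{quote}
[We give sufficient conditions, in terms of a scale, for $\mu^+\not\to(\mu^+,\cf(\mu)+2)^2$.]
\end{quote}

\noindent\S2\quad Applying the criterion.
\begin{quote}
[If $2^\mu$ is small we diagonalize, and if it is large we use a free family. The main result is Theorem \ref{main}.]
\end{quote}

\noindent\S3\quad The forcing.
\begin{quote}
[A product of Cohen forcings with two kinds of support gives half-graphs of length $\kappa^+$ in $\kappa^{++}$.]
\end{quote}

\noindent\S4\quad General topology.
\begin{quote}
[We deduce the consistency of $\hd(X),\hL(X)\le s(X)^+$ with failures of GCH, Theorem \ref{top}.]
\end{quote}

\section{Introduction}

We treat two problems. Both ask how large the second goal of an unbalanced partition relation on a successor cardinal can be. In the first this goal is a complete graph. In the second it is a half-graph, and the motivation comes from topology.

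Erd\H os and Rado, improving the Erd\H os--Dushnik--Miller theorem, showed that $\mu^{<\cf(\mu)}=\mu$ implies $\mu^+\to(\mu^+,\cf(\mu)+1)^2$; see \cite{EHMR}. For regular $\mu$, Hajnal \cite{Ha} showed that one more point cannot be added if $2^\mu=\mu^+$. On the other hand, Todorcevic \cite{To83} forced $\omega_1\to(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$. The following is the singular case of a question of Raghavan and Todorcevic \cite[Question 3]{RT}.

\begin{problem}\label{p1}
Let $\mu=\mu^{<\cf(\mu)}$ be singular. Can $\mu^+\to(\mu^+,\cf(\mu)+2)^2$ hold? In particular, is $\aleph_{\omega+1}\to(\aleph_{\omega+1},\omega+2)^2$ consistent?
\end{problem}

As explained in \cite{RT}, the known extension of Hajnal's theorem to singular $\mu$ excludes only the much larger goal $\mu+2$. So even under GCH it leaves the problem open. Raghavan and Todorcevic obtained the negative relation from a $\mu^+$-Suslin tree, which points to the models without such trees as the place to look for a positive one.

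Our main result, Theorem \ref{main}, gives a negative answer with no tree and no guessing principle assumed. It covers \emph{every} singular strong limit $\mu$ that is not a limit of weakly inaccessible cardinals, whether or not $2^\mu=\mu^+$. It also covers every singular strong limit $\mu$ with $2^\mu=\mu^+$. At $\aleph_{\omega+1}$ it applies to many models with a large continuum as well. We do not get $\aleph_{\omega+1}\not\to(\aleph_{\omega+1},\omega+2)^2$ in ZFC alone; see Remark \ref{left} for what remains.

The graph is drawn on a scale. Its edges reverse the lexicographic order, so a long complete subgraph converges to a function. The earlier neighbours of a vertex are allowed to accumulate only at that vertex, so a long complete subgraph has at most one common neighbour above it. The work is to put an edge in each large set. When $2^\mu=\mu^+$ we diagonalize, in the tradition of \cite{Ha} and of the proof in \cite{EHR} that GCH implies $\aleph_{\omega+1}\not\to(\aleph_{\omega+1},(3)_{\aleph_0})^2$; on that relation see also \cite{GHS}. When $2^\mu>\mu^+$ we combine two known ideas: Shelah's free families \cite{Shg}, and Todorcevic's lifting of colourings along a scale \cite{To87}.

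The second problem is from Juh\'asz--Shelah \cite{JS}, who single out the case $\lambda=\aleph_2$.

\begin{problem}\label{p2}
Suppose $\aleph_1<\lambda\le2^{\aleph_0}$. Must there be a regular hereditarily Lindel\"of space of density $\lambda$?
\end{problem}

Shelah \cite{Sh918} attacks this by forcing half-graph relations below the continuum. His bound on $\hd(X)$ and $\hL(X)$, for regular $X$ of countable spread, is $\aleph_2$. In the remark after his Main Theorem he asks whether it can be lowered to $\aleph_1$, and similarly for other cardinals. Dow and Juh\'asz \cite{DJ} obtained half-graphs of length $\omega_1$ inside the continuum from a weakly compact cardinal; in their model the continuum is weakly inaccessible.

Theorem \ref{top} answers Shelah's question positively, with no large cardinals. So Problem \ref{p2} consistently has a negative answer for all $\lambda$ at once, with the continuum as large as we like. By Moore's L-space \cite{Mo}, the bound $\aleph_1$ cannot be lowered. The forcing is that of Fuchino--Shelah--Soukup \cite{FSS}, also used in \cite{DJ}, and is essentially the two-support case of the forcing in \cite{Sh918}. No result of these papers is assumed (see Remark \ref{many}), and \S\S3--4 are independent of \S\S1--2.

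\begin{definition}
1) $\lambda\to(\lambda,\xi)^2$ means: every $\mathbf c:[\lambda]^2\to2$ has a $0$-homogeneous set of size $\lambda$ or a $1$-homogeneous set of order type $\xi$.

2) $\lambda\to(\theta,(\xi;\xi)_\kappa)^2$ means: every $\mathbf c:[\lambda]^2\to1+\kappa$ has a $0$-homogeneous set of size $\theta$, or there are $\iota\ne0$ and $\alpha_\varepsilon,\beta_\varepsilon$ for $\varepsilon<\xi$ such that:
\begin{enumerate}
\item[(a)] $\alpha_\varepsilon<\beta_\varepsilon<\alpha_\zeta$ for $\varepsilon<\zeta$,
\item[(b)] $\mathbf c\{\alpha_\varepsilon,\beta_\zeta\}=\iota$ for $\varepsilon\le\zeta$.
\end{enumerate}

3) $\kappa\not\to[\kappa;\kappa]^2_\kappa$ means: there is $\mathbf c:[\kappa]^2\to\kappa$ such that for all $A,B\in[\kappa]^\kappa$, every colour is $\mathbf c\{b,a\}$ for some $b<a$ with $a\in A$, $b\in B$.

4) For regular $\kappa$, $\mathfrak b_\kappa$ is the least size of a subset of ${}^\kappa\kappa$ which is unbounded under eventual domination.
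\end{definition}

\section{A criterion for negative partition relations}

\begin{hypothesis}\label{hyp}
In \S1 and \S2, $\mu$ is singular, $\sigma=\cf(\mu)$, $\lambda=\mu^+$, and $\theta^{<\sigma}<\mu$ for every $\theta<\mu$. The last demand holds if $\sigma=\aleph_0$ or $\mu$ is a strong limit.
\end{hypothesis}

\begin{definition}
1) A \emph{frame} consists of $\langle\mu_i:i<\sigma\rangle$ and $\langle f_\alpha:\alpha<\lambda\rangle$ such that:
\begin{enumerate}
\item[(a)] the $\mu_i$ are regular and increase to $\mu$,
\item[(b)] $\theta_i^{<\sigma}<\mu_i$, where $\theta_i:=\sigma+\sup_{j<i}\mu_j$,
\item[(c)] the $f_\alpha$ are distinct members of $\prod_i\mu_i$,
\item[(d)] if $g\in\prod_i\mu_i$, then every large enough $\alpha$ satisfies $g(i)<f_\alpha(i)$ for all large enough $i$.
\end{enumerate}

2) A \emph{node} of level $i$ is a member of $\prod_{j<i}\mu_j$. By (b) there are fewer than $\mu_i$ of them, so there are $\mu$ nodes in all. For a node $s$ and $X\subseteq\lambda$ let $X_s=\{\alpha\in X:s\subseteq f_\alpha\}$.

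3) A node $s$ of level $i$ is \emph{$X$-rich} when $\{f_\alpha(i):\alpha\in X_s\}$ is unbounded in $\mu_i$.

4) $D\subseteq\lambda$ is \emph{thin} when for some $j<\sigma$ the map $\alpha\mapsto f_\alpha(j)$ is one-to-one on $D$.

5) For $x\ne y$ in $\prod_i\mu_i$, let $\Delta(x,y)$ be the first $i$ with $x(i)\ne y(i)$.
\end{definition}

\begin{observation}\label{frames}
There is a frame. Moreover, given $\chi<\mu$ and $\tau:\mu\to\mu$, we may demand $\mu_0>\chi$ and $\mu_i>\tau(\theta_i)$ for all $i$.
\end{observation}

\begin{proof}
By Shelah \cite[II.1.5]{Shg}, for some $\sigma$-sequence of regular cardinals increasing to $\mu$ there is a \emph{scale} of length $\mu^+$, that is, a sequence which is increasing and cofinal in their product modulo bounded subsets of $\sigma$. It remains a scale on any unbounded set of coordinates. Choose such a set by induction, taking each coordinate large enough.
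\end{proof}

For the rest of this section a frame is fixed.

\begin{claim}\label{rich}
Let $X\in[\lambda]^\lambda$. For every large enough $\gamma\in X$, the node $f_\gamma\rest i$ is $X$-rich for all large enough $i$.
\end{claim}

\begin{proof}
Let $g(i)=\sup\{f_\alpha(i):\alpha\in X\text{ and }f_\alpha\rest i\text{ is not $X$-rich}\}$. As $\mu_i$ is regular and exceeds the number of nodes of level $i$, we have $g(i)<\mu_i$. If $\gamma\in X$ and $f_\gamma(i)>g(i)$, then $f_\gamma\rest i$ is $X$-rich. Now use clause (d).
\end{proof}

\begin{claim}\label{crit}
We have $\lambda\not\to(\lambda,\sigma+2)^2$ when there are sets $K_\gamma\subseteq\gamma$ for $\gamma<\lambda$ such that:
\begin{enumerate}
\item[(a)] if $\alpha\in K_\gamma$ and $i=\Delta(f_\alpha,f_\gamma)$, then $f_\alpha(i)>f_\gamma(i)$,
\item[(b)] if $x\in\prod_i\mu_i$ and $x\ne f_\gamma$, then for some $j<\sigma$ at most one $\alpha\in K_\gamma$ has $f_\alpha\rest j=x\rest j$,
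\item[(c)] every $X\in[\lambda]^\lambda$ has members $\alpha,\gamma$ with $\alpha\in K_\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\alpha<\gamma$ let $\mathbf c\{\alpha,\gamma\}=1$ iff $\alpha\in K_\gamma$. By (c) there is no $0$-homogeneous set of size $\lambda$. Suppose that $\langle\alpha_\varepsilon:\varepsilon<\sigma+2\rangle$ is increasing and $1$-homogeneous. By (a), the functions $f_{\alpha_\varepsilon}$ decrease lexicographically. Hence
\begin{enumerate}
\item[$(*)$] for each $j<\sigma$ the sequence $\langle f_{\alpha_\varepsilon}\rest j:\varepsilon<\sigma\rangle$ is eventually constant.
\end{enumerate}
[Why? By induction on $j$. Once the restrictions to $j$ are constant, the values at $j$ form a non-increasing sequence of ordinals. For limit $j$ use the regularity of $\sigma$.]

Let $x$ be the union of these eventual values. Choose $\gamma\in\{\alpha_\sigma,\alpha_{\sigma+1}\}$ with $f_\gamma\ne x$. Since $\alpha_\varepsilon\in K_\gamma$ for all $\varepsilon<\sigma$, $(*)$ contradicts (b).
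\end{proof}

In the next claim, the first difference between $f_\alpha$ and $f_\gamma$ names a thin set to which $\alpha$ must belong.

\begin{claim}\label{code}
We have $\lambda\not\to(\lambda,\sigma+2)^2$ when:
\begin{enumerate}
\item[(a)] $\mu_i\not\to[\mu_i;\mu_i]^2_{\mu_i}$ for every $i<\sigma$,
\item[(b)] $D^\delta_\varepsilon$ is a thin set for each $\delta<\lambda$ and $\varepsilon<\mu$,
\item[(c)] for every $X\in[\lambda]^\lambda$ there is $\delta<\lambda$ such that, for all $i$, each $X$-rich node of level $i$ is $(X\cap D^\delta_\varepsilon)$-rich for some $\varepsilon<\mu_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\mathbf c_i:[\mu_i]^2\to\mu_i\times\mu_i$ witness (a), and let $e_\gamma$ map $\mu$ onto $\gamma+1$. For $\alpha<\gamma$, with $i=\Delta(f_\alpha,f_\gamma)$, put $\alpha\in K_\gamma$ iff
\[
f_\alpha(i)>f_\gamma(i)\quad\text{and}\quad\alpha\in D^{e_\gamma(\nu)}_\varepsilon,\ \text{ where }(\nu,\varepsilon)=\mathbf c_i\{f_\gamma(i),f_\alpha(i)\}.
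\]
We check the clauses of \ref{crit}. Clause (a) there is clear.

For clause (b), let $x\ne f_\gamma$ and $i=\Delta(x,f_\gamma)$. All $\alpha\in K_\gamma$ with $f_\alpha\rest(i+1)=x\rest(i+1)$ give the same $(\nu,\varepsilon)$, so they lie in one thin set. If $j$ witnesses its thinness, then at most one of them agrees with $x$ also at $j$.

For clause (c), let $X\in[\lambda]^\lambda$ and let $\delta$ be as in the assumption. Thin sets have size $<\mu$, so some $\delta'\in(\delta,\lambda)$ includes every $D^\delta_\varepsilon$. For some $\nu<\mu$ the set
\[
Y=\{\gamma\in X\setminus\delta':e_\gamma(\nu)=\delta\}
\]
has size $\lambda$. By \ref{rich} there is a $Y$-rich node $s$ whose level $i$ satisfies $\nu<\mu_i$. It is also $X$-rich, so it is $(X\cap D^\delta_\varepsilon)$-rich for some $\varepsilon<\mu_i$. Thus the sets
\[
A=\{f_\alpha(i):\alpha\in X_s\cap D^\delta_\varepsilon\},\qquad B=\{f_\gamma(i):\gamma\in Y_s\}
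\]
are unbounded in $\mu_i$. Choose $a\in A$ and $b\in B$ with $b<a$ and $\mathbf c_i\{b,a\}=(\nu,\varepsilon)$. Let $\alpha,\gamma$ witness $a\in A$ and $b\in B$. Then $\alpha<\delta'\le\gamma$ and $\Delta(f_\alpha,f_\gamma)=i$, so $\alpha\in K_\gamma$.
\end{proof}

For assumption (a) we quote known theorems.

\begin{fact}\label{col}
1) If $\kappa$ is the successor of a regular cardinal, then $\kappa\not\to[\kappa;\kappa]^2_\kappa$. This is due to Shelah and Moore; see \cite{RiT} for a uniform proof.

2) Suppose that $\theta$ is singular and has a scale of length $\theta^+$ on regular cardinals $\kappa_i$ with $\kappa_i\not\to[\kappa_i]^2_{\kappa_i}$. Then $\theta^+\not\to[\theta^+]^2_{\theta^+}$ (Todorcevic, Shelah; see \cite{Ei}), and hence $\theta^+\not\to[\theta^+;\theta^+]^2_{\theta^+}$ (Rinot \cite{Ri}).
\end{fact}

So if $\chi$ is an infinite cardinal and no cardinal in $(\chi,\mu)$ is weakly inaccessible, then by induction every regular $\kappa\in(\chi^+,\mu)$ satisfies $\kappa\not\to[\kappa;\kappa]^2_\kappa$. For $\mu=\aleph_\omega$ only part (1) is needed.

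\section{Applying the criterion}

\begin{claim}\label{gch}
If $2^\mu=\lambda$, then $\lambda\not\to(\lambda,\sigma+2)^2$.
\end{claim}

\begin{proof}
Fix a frame and list $[\lambda]^{\le\mu}$ as $\langle B_\xi:\xi<\lambda\rangle$. For $\gamma<\lambda$ let $\langle B^\gamma_\nu:\nu<\mu\rangle$ list $\{B_\xi\cap\gamma:\xi\le\gamma\}$, with repetitions allowed. For each $i<\sigma$, by induction on $\nu<\theta_i$, choose whenever possible an $\alpha\in B^\gamma_\nu$ such that:
\begin{enumerate}
\item[$\bullet_1$] $f_\alpha\rest i=f_\gamma\rest i$ and $f_\alpha(i)>f_\gamma(i)$,
\item[$\bullet_2$] $f_\alpha(i)\ne f_\beta(i)$ for each $\beta$ chosen earlier for this $\gamma$ and $i$.
\end{enumerate}
Let $K_\gamma$ consist of all the ordinals chosen for $\gamma$. Clause (a) of \ref{crit} is clear, and clause (b) holds with $j=\Delta(x,f_\gamma)+1$.

Let $X\in[\lambda]^\lambda$. Some $B_\xi\subseteq X$ meets every non-empty $X_s$, so every $X$-rich node is $B_\xi$-rich. Take $\gamma\in X$ above $\xi$ and $\sup B_\xi$, and as in \ref{rich}. Then $B_\xi=B^\gamma_\nu$ for some $\nu$. Choose $i$ such that $\nu<\theta_i$ and $f_\gamma\rest i$ is $X$-rich. At step $\nu$ for $\gamma$ and $i$, only boundedly many values in $\mu_i$ were forbidden. So an element of $B_\xi$ was chosen, and clause (c) holds.
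\end{proof}

\begin{definition}\label{free}
A sequence $\langle Y_\alpha:\alpha<\lambda\rangle$ of subsets of $\mu$ is \emph{free} when:
\begin{enumerate}
\item[(a)] $|\{Y_\alpha\cap\theta:\alpha<\lambda\}|<\mu$ for every $\theta<\mu$,
\item[(b)] every $\delta<\lambda$ is the union of $\sigma$ sets, on each of which the map $\alpha\mapsto Y_\alpha\cap\theta$ is one-to-one for some $\theta<\mu$.
\end{enumerate}
\end{definition}

\begin{claim}\label{usefree}
If there is a free sequence and $\mu$ is not a limit of weakly inaccessible cardinals, then $\lambda\not\to(\lambda,\sigma+2)^2$.
\end{claim}

\begin{proof}
By \ref{frames} and \ref{col}, choose a frame satisfying \ref{code}(a) such that
\[
\tau_i:=|\{Y_\alpha\cap\theta_i:\alpha<\lambda\}|<\mu_i\quad\text{for all }i.
\]
Let $y_\alpha(i)<\tau_i$ be the index of $Y_\alpha\cap\theta_i$ in a listing of this set. Replace $f_\alpha(i)$ by the ordinal $\tau_i\cdot f_\alpha(i)+y_\alpha(i)$. The functions stay distinct and do not decrease, so we still have a frame. Now $f_\alpha(i)$ determines $Y_\alpha\cap\theta_i$. So by \ref{free}(b), each $\delta<\lambda$ is a union of thin sets $D^\delta_\varepsilon$ for $\varepsilon<\sigma$. Let $D^\delta_\varepsilon=\emptyset$ for $\varepsilon\ge\sigma$.

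Given $X\in[\lambda]^\lambda$, choose $\delta$ meeting every non-empty $X_s$. An $X$-rich node of level $i$ is then $(X\cap\delta)$-rich. As $\sigma<\mu_i$, it is $(X\cap D^\delta_\varepsilon)$-rich for some $\varepsilon<\sigma$. So \ref{code} applies.
\end{proof}

The following is a variant of Shelah's construction of free families \cite[Ch.~II]{Shg}.

\begin{claim}\label{getfree}
There is a free sequence in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu$ is a strong limit and $2^\mu>\lambda$,
\item[(b)] $\mu=\aleph_\omega$ and $\cf([\mu]^{\aleph_0},\subseteq)>\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
Say that $Y\subseteq\mu$ is \emph{close} to $\cS\subseteq\mathcal P(\mu)$ when for every $\theta<\mu$ some $Z\in\cS$ has $Z\cap\theta=Y\cap\theta$. In case (a) let $\cY=\mathcal P(\mu)$. In case (b) let $\cY$ consist of the sets which meet each $\aleph_m$ in a finite set. In both cases $\cY$ has fewer than $\mu$ traces on each $\theta<\mu$. Also:
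\begin{enumerate}
\item[$(*)$] given $\le\lambda$ subfamilies of $\cY$, each of size $<\mu$, some $Y\in\cY$ is close to none of them.
\end{enumerate}
[Why? In case (a), at most $|\cS|^\sigma<\mu$ sets are close to a given $\cS$, while $|\cY|>\lambda$.

In case (b), for each given $\cS$ let
\[
Z_\cS=\{z:\text{for some }m,\ z<\aleph_m\text{ and the ordinal }\aleph_m+z\text{ is in }\textstyle\bigcup\cS\}.
\]
This set has size $<\mu$. Since $\cf([\aleph_n]^{\aleph_0})\le\aleph_n$ for all $n$ and $\cf([\mu]^{\aleph_0})>\lambda$, some $\{z_n:n<\omega\}\subseteq\mu$ is included in no $Z_\cS$. Choose increasing $m_n$ with $z_n<\aleph_{m_n}$, and let $Y=\{\aleph_{m_n}+z_n:n<\omega\}$. Then $Y\in\cY$, and $Y\not\subseteq\bigcup\cS$ for each $\cS$.]

Write each $\delta<\lambda$ as $\bigcup_{j<\sigma}P^\delta_j$ with $|P^\delta_j|<\mu$. By $(*)$ we can choose $Y_\alpha\in\cY$, by induction on $\alpha<\lambda$, close to none of the families $\{Y_\beta:\beta\in P^\delta_j\cap\alpha\}$, for $\delta<\lambda$ and $j<\sigma$. Let $\langle\nu_i:i<\sigma\rangle$ increase to $\mu$. Then $\delta$ is the union, over $i,j<\sigma$, of the sets
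\[
\{\alpha\in P^\delta_j:Y_\alpha\cap\nu_i\ne Y_\beta\cap\nu_i\text{ for all }\beta\in P^\delta_j\cap\alpha\},
\]
and these are as required in \ref{free}(b).
\end{proof}

For $\aleph_\omega$ we can replace the diagonalization by covering. This allows the continuum to be large.

\begin{claim}\label{cover}
Assume $\mu=\aleph_\omega$, $\cf([\mu]^{\aleph_0})\le\lambda$, and $\mathfrak b_{\aleph_n}\le\lambda$ for infinitely many $n$. Then $\lambda\not\to(\lambda,\omega+2)^2$.
\end{claim}

\begin{proof}
Let $\langle\mu_i:i<\omega\rangle$ list increasingly the $\aleph_n$ with $n\ge1$ and $\mathfrak b_{\aleph_n}\le\lambda$. Write $\mu_i^-$ for the predecessor of $\mu_i$. By the assumption $\prod_i\mu_i$ has a cofinal subset of size $\lambda$, and any $\mu$ members of it are bounded modulo finite. So there is a frame with these $\mu_i$. It satisfies \ref{code}(a) by \ref{col}(1). Next:
\begin{enumerate}
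\item[$(*)_1$] $\cf([\lambda]^{\le\aleph_k})\le\lambda$ for every $k<\omega$.
\end{enumerate}
[Why? Sets of size $\aleph_k$ are bounded in $\lambda$, so it is enough to cover subsets of $\mu$. For each $m$ there is a cofinal $\mathcal C_m\subseteq[\aleph_m]^{\le\aleph_k}$ of size $\le\aleph_m$. A set in $[\mu]^{\le\aleph_k}$ is covered by countably many members of $\bigcup_m\mathcal C_m$. This family has size $\mu$, so $\lambda$ countable subfamilies suffice.]

For each $i$ fix:
\begin{enumerate}
\item[$\bullet$] a cofinal subset of $[\lambda]^{\mu_i}$ of size $\lambda$, and for each of its members a listing $\bar\beta=\langle\beta_\xi:\xi<\mu_i\rangle$ without repetitions,
\item[$\bullet$] an unbounded family of at most $\lambda$ increasing functions $h:\mu_i\to\mu_i$,
\item[$\bullet$] one-to-one functions $g^i_\zeta:\zeta\to\mu_i^-$ for $\zeta<\mu_i$.
\end{enumerate}
A \emph{task} is a triple $t=(i,\bar\beta,h)$ with $\bar\beta$ and $h$ from these families. There are $\lambda$ tasks. For such $t$ and $\iota<\mu_i^-$ let
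\[
D(t,\iota)=\{\beta_\xi:\xi<h(a)\text{ and }g^i_{h(a)}(\xi)=\iota,\text{ where }a=f_{\beta_\xi}(i)\}.
\]
Here $a$ determines $\xi$, so $D(t,\iota)$ is thin.
\begin{enumerate}
\item[$(*)_2$] For $X\in[\lambda]^\lambda$ and $i<\omega$ there is a task $t=(i,\bar\beta,h)$ such that each $X$-rich node of level $i$ is $(X\cap D(t,\iota))$-rich for some $\iota<\mu_i^-$.
\end{enumerate}
[Why? For each $X$-rich $s$ of level $i$ let $A_s=\{f_\alpha(i):\alpha\in X_s\}$. For $a\in A_s$ choose $\alpha_{s,a}\in X_s$ with $f_{\alpha_{s,a}}(i)=a$. Choose $\bar\beta$ covering all these ordinals, say $\alpha_{s,a}=\beta_{\xi(s,a)}$. For $\zeta<\mu_i$ let
\[
\psi(\zeta)=\sup\nolimits_s\xi\bigl(s,\min(A_s\setminus\zeta)\bigr)<\mu_i .
\]
Choose $h$ with $h(\zeta)>\psi(\zeta)$ for unboundedly many $\zeta$. Fix $s$. For each such $\zeta$, the ordinal $a=\min(A_s\setminus\zeta)$ satisfies $\xi(s,a)<h(\zeta)\le h(a)$. Hence $\alpha_{s,a}\in D(t,\iota)$ for some $\iota<\mu_i^-$. One $\iota$ serves for unboundedly many $a$.]

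By $(*)_1$ there are countable sets of tasks $\{t^\delta_n:n<\omega\}$, for $\delta<\lambda$, such that every countable set of tasks is included in one of them. Let $D^\delta_{\omega\cdot\iota+n}=D(t^\delta_n,\iota)$ when this is defined, and $\emptyset$ otherwise. Given $X$, choose $\delta$ covering the tasks supplied by $(*)_2$ for $i<\omega$. Since $\iota<\mu_i^-$ implies $\omega\cdot\iota+n<\mu_i$, clause (c) of \ref{code} holds.
\end{proof}

\begin{theorem}[The Main Theorem]\label{main}
Let $\mu$ be singular. Then
\[
\mu^+\not\to(\mu^+,\cf(\mu)+2)^2
\]
in each of the following cases:
\begin{enumerate}
\item[$(\alpha)$] $\mu$ is a strong limit and is not a limit of weakly inaccessible cardinals,
\item[$(\beta)$] $2^\mu=\mu^+$, and $\mu$ is a strong limit or $\cf(\mu)=\aleph_0$,
\item[$(\gamma)$] $\mu=\aleph_\omega$, and $\mathfrak b_{\aleph_n}\le\aleph_{\omega+1}$ for infinitely many $n$.
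\end{enumerate}
\end{theorem}

\begin{proof}
Hypothesis \ref{hyp} holds in each case. Case $(\beta)$ is \ref{gch}. In case $(\alpha)$ use \ref{gch} if $2^\mu=\mu^+$, and otherwise \ref{getfree}(a) and \ref{usefree}. In case $(\gamma)$ use \ref{cover} if $\cf([\mu]^{\aleph_0})\le\mu^+$, and otherwise \ref{getfree}(b) and \ref{usefree}.
\end{proof}

\begin{conclusion}
1) Under GCH, $\kappa^+\not\to(\kappa^+,\cf(\kappa)+2)^2$ for every infinite $\kappa$.

2) If $\aleph_\omega$ is a strong limit, then $\aleph_{\omega+1}\not\to(\aleph_{\omega+1},\omega+2)^2$. This remains true in every c.c.c.\ extension, however large the continuum becomes.
\end{conclusion}

\begin{proof}
1) Use \cite{Ha} for regular $\kappa$ and \ref{main}$(\beta)$ for singular $\kappa$.

2) We have $\mathfrak b_{\aleph_n}\le2^{\aleph_n}<\aleph_\omega$. For $n\ge1$, a c.c.c.\ forcing keeps an unbounded subset of ${}^{\aleph_n}\aleph_n$ unbounded. So \ref{main}$(\gamma)$ applies.
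\end{proof}

\begin{remark}\label{left}
We do not know whether $\aleph_{\omega+1}\to(\aleph_{\omega+1},\omega+2)^2$ is refutable in ZFC. By the above, a model of it must have $\mathfrak b_{\aleph_n}>\aleph_{\omega+1}$ for all large $n$, $\cf([\aleph_\omega]^{\aleph_0})=\aleph_{\omega+1}$, and no free sequence. Also left open is the case of a strong limit $\mu$ with $2^\mu>\mu^+$ which is a limit of weakly inaccessible cardinals. There the proof of \ref{usefree} still works if some scale of length $\mu^+$ lives on cardinals satisfying \ref{code}(a).
\end{remark}

\section{The forcing}

We write $p\le q$ when $q$ is the stronger condition.

\begin{hypothesis}\label{hyp3}
$\kappa=\kappa^{<\kappa}$ is infinite and $2^\kappa=\kappa^+$. Also $\bbL$ is a $\kappa^+$-c.c.\ forcing of size $\le\kappa^+$. (The reader may take $\bbL$ trivial; it is needed only for \ref{top}(2).)
\end{hypothesis}

\begin{definition}
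Let $S$ be a set.

1) $\bbQ_{\kappa,S}$ consists of the functions $p$ with $\dom(p)\in[S]^{\le\kappa}$ and values in ${}^{<\kappa}2$.

2) $p\le q$ iff $\dom(p)\subseteq\dom(q)$, and $p(\gamma)\subseteq q(\gamma)$ for all $\gamma\in\dom(p)$, with equality for all but fewer than $\kappa$ of them.

3) $p\pr q$ iff $p\subseteq q$ as functions. We then call $q$ a \emph{pure} extension of $p$.

4) $\ap(p)$ is the set of $v\in\bbQ_{\kappa,S}$ such that $\dom(v)\in[\dom(p)]^{<\kappa}$ and $p(\gamma)\subseteq v(\gamma)$ for all $\gamma\in\dom(v)$. For such $v$, $p+v$ is the result of overwriting $p$ by $v$.
\end{definition}

\begin{observation}\label{basic}
Let $\bbQ=\bbQ_{\kappa,S}$.

1) $\bbQ$ is $(<\kappa)$-complete. The union of a $\pr$-increasing sequence of length $<\kappa^+$ is a pure extension of each of its members.

2) Every $q\ge p$ is $p'+v$ for some $p'$ and $v$ with $p\pr p'$ and $v\in\ap(p)$.

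3) $|\ap(p)|\le\kappa$. If $p\pr q$ and $v\in\ap(p)$, then $v\in\ap(q)$ and $p+v\pr q+v$.

4) If $p$ is the union of a $\pr$-increasing $\langle p_\xi:\xi<\kappa\rangle$, then $\ap(p)=\bigcup_\xi\ap(p_\xi)$.

5) For $S'\subseteq S$ we have $\bbQ\cong\bbQ_{\kappa,S'}\times\bbQ_{\kappa,S\setminus S'}$, respecting both orders.

6) $\bbL\times\bbQ$ satisfies the $\kappa^{++}$-c.c.
\end{observation}

\begin{proof}
Parts (1)--(5) are immediate. For (6), use $2^\kappa=\kappa^+$ and the $\Delta$-system lemma. Among $\kappa^{++}$ conditions, two have the same $\bbL$-part and have $\bbQ$-parts which agree on their common domain.
\end{proof}

Call $D\subseteq\bbL\times\bbQ$ \emph{purely open} when $(\ell,q)\in D$, $\ell\le\ell'$ and $q\pr q'$ imply $(\ell',q')\in D$.

\begin{claim}\label{close}
Let $\mathcal D$ be a family of $\le\kappa$ purely open sets, and let $p\in\bbQ$. There is a pure extension $q$ of $p$ such that for all $D\in\mathcal D$ and $v\in\ap(q)$ there is $I_{D,v}\in[\bbL]^{\le\kappa}$ satisfying:
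\begin{enumerate}
\item[(a)] $(\ell,q+v)\in D$ for every $\ell\in I_{D,v}$,
\item[(b)] if $q\pr q'$ and $(\ell',q'+v)\in D$, then $\ell'$ is compatible with a member of $I_{D,v}$.
\end{enumerate}
\end{claim}

\begin{proof}
First fix $p'\in\bbQ$, $v\in\ap(p')$ and $D\in\mathcal D$. By induction on $\xi$, as long as possible, choose $(\ell_\xi,p_\xi)$ such that:
\begin{enumerate}
\item[$\bullet$] $p_\xi$ purely extends $p'$ and the earlier $p_\zeta$,
\item[$\bullet$] $\ell_\xi$ is incompatible with the earlier $\ell_\zeta$,
\item[$\bullet$] $(\ell_\xi,p_\xi+v)\in D$.
\end{enumerate}
We stop before $\kappa^+$. Let $I_{D,v}$ be the set of the $\ell_\xi$. Then (a) and (b) hold for this $D$ and $v$ whenever $q$ purely extends $p'\cup\bigcup_\xi p_\xi$.

There are at most $\kappa$ pairs $(D,v)$, so a single pure extension of $p'$ takes care of all of them. Starting with $p$, repeat this $\kappa$ times, taking unions at limit stages. By \ref{basic}(4) the final union $q$ is as required.
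\end{proof}

\begin{conclusion}\label{pres}
In the extension by $\bbL\times\bbQ$, every set of $\le\kappa$ ordinals is covered by a ground model set of size $\kappa$. So $\kappa^+$ remains regular. Also $2^\kappa\le(|\bbL\times\bbQ|^\kappa)^{\mathbf V}$.
\end{conclusion}

\begin{proof}
Given a name for a function from $\kappa$ to the ordinals, apply \ref{close} to the $\kappa$ sets of conditions deciding its values. By \ref{basic}(2), above $q$ each value is decided by a predense set of $\le\kappa$ conditions.
\end{proof}

\begin{claim}\label{half}
$\bbP=\bbL\times\bbQ_{\kappa,S}$ forces $\kappa^{++}\to(\kappa^{++},(\kappa^+;\kappa^+)_\kappa)^2$.
\end{claim}

\begin{proof}
Suppose that $p^*$ forces that $\dot{\mathbf c}:[\kappa^{++}]^2\to\kappa$ has no $0$-homogeneous set of size $\kappa^{++}$. We find an extension of $p^*$ forcing the other alternative.

For a large regular $\chi$, choose $M\prec(\mathcal H(\chi),\in)$ of size $\kappa^+$ with $\kappa^+\cup\{\bbL,S,\bbP,p^*,\dot{\mathbf c}\}\subseteq M$ and $[M]^{\le\kappa}\subseteq M$. Then $\delta=M\cap\kappa^{++}$ is an ordinal of cofinality $\kappa^+$. Let
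\[
\bbP_0=\bbP\cap M=\bbL\times\bbQ_{\kappa,S\cap M}.
\]
We write a member of $\bbP$ also as $(r,t)$, with $r\in\bbP_0$ and $t\in\bbQ_{\kappa,S\setminus M}$.

\begin{enumerate}
\item[$\circledast_1$] If $p\ge p^*$ and $\gamma<\delta$, then for some $\alpha\in(\gamma,\delta)$ and $\iota\ne0$, an extension of $p$ forces $\dot{\mathbf c}\{\alpha,\delta\}=\iota$.
\end{enumerate}
[Why? Let $\dot H\in M$ name a maximal $0$-homogeneous subset of $(\gamma,\kappa^{++})$. Then $p^*$ forces that $\dot H$ is bounded. By the $\kappa^{++}$-c.c.\ it forces a fixed bound, which we can take in $M$. So $p^*$ forces $\dot H\subseteq\delta$. If $\circledast_1$ fails, then $p$ forces that $\dot H\cup\{\delta\}$ is $0$-homogeneous, a contradiction.]

Say that $(r,t)$ \emph{rejects} $\iota$ \emph{above} $\gamma<\delta$ when there are no $r'\ge r$, pure extension $t'$ of $t$, and $\alpha\in(\gamma,\delta)$ with $(r',t')\Vdash\dot{\mathbf c}\{\alpha,\delta\}=\iota$. Let $D_\iota$ be the set of conditions which reject $\iota$ above some $\gamma<\delta$. It is purely open.

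\begin{enumerate}
\item[$\circledast_2$] For some $\iota\in\kappa\setminus\{0\}$, the set $D_\iota$ is not dense above $p^*$.
\end{enumerate}
[Why? Suppose otherwise, and write $p^*=(\ell^*,q^*)\in\bbL\times\bbQ$. Apply \ref{close} to $q^*$ and $\{D_\iota:0<\iota<\kappa\}$, getting $q$ and the sets $I_{D_\iota,v}$. As $\cf(\delta)>\kappa$, there is one $\gamma<\delta$ such that $(\ell,q+v)$ rejects $\iota$ above $\gamma$ whenever $v\in\ap(q)$ and $\ell\in I_{D_\iota,v}$.

By $\circledast_1$, some extension of $(\ell^*,q)$ forces $\dot{\mathbf c}\{\alpha,\delta\}=\iota$, where $\alpha\in(\gamma,\delta)$ and $\iota\ne0$. By density we may take this extension in $D_\iota$. Write it as $(\ell',q'+v)$ with $q\pr q'$ and $v\in\ap(q)$. Some $\ell\in I_{D_\iota,v}$ has a common extension $\ell''$ with $\ell'$. Now $q+v\pr q'+v$, and $(\ell'',q'+v)$ forces $\dot{\mathbf c}\{\alpha,\delta\}=\iota$. This contradicts the choice of $\gamma$.]

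Fix $\iota\ne0$ and $(r^*,t^*)\ge p^*$ with no extension in $D_\iota$. As $p^*\in M$, we have $r^*\ge p^*$. Since $|\bbP_0|\le\kappa^+$, we can list the extensions of $r^*$ in $\bbP_0$ as $\langle r_\xi:\xi<\kappa^+\rangle$, each appearing unboundedly often. By induction on $\xi<\kappa^+$ choose $r'_\xi$, $t_\xi$, $\alpha_\xi$ such that:
\begin{enumerate}
\item[$\circledast_3$]
\begin{enumerate}
\item[(a)] $r_\xi\le r'_\xi\in\bbP_0$,
\item[(b)] $t_\xi$ purely extends $t^*$ and the earlier $t_\zeta$,
\item[(c)] the $\alpha_\xi$ increase and are cofinal in $\delta$,
\item[(d)] $(r'_\xi,t_\xi)\Vdash\dot{\mathbf c}\{\alpha_\xi,\delta\}=\iota$.
\end{enumerate}
\end{enumerate}
This is possible because $(r_\xi,\,t^*\cup\bigcup_{\zeta<\xi}t_\zeta)\notin D_\iota$. Let $\dot J$ name the set of $\xi$ such that $r'_\xi$ is in the generic filter. By the choice of the listing, $r^*$ forces that $\dot J$ is unbounded in $\kappa^+$.

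\begin{enumerate}
\item[$\circledast_4$] For each $\zeta<\kappa^+$, $r^*$ forces that some $\beta\in(\alpha_\zeta,\delta)$ has $\dot{\mathbf c}\{\alpha_\xi,\beta\}=\iota$ for all $\xi\in\dot J\cap(\zeta+1)$.
\end{enumerate}
[Why? Let $\varphi$ say that there is such a $\beta$ in $(\alpha_\zeta,\kappa^{++})$. The parameters of $\varphi$ are in $M$, because $\langle(\alpha_\xi,r'_\xi):\xi\le\zeta\rangle\in M$. If $r^*$ does not force $\varphi$, then by elementarity some $r\ge r^*$ in $\bbP_0$ forces $\neg\varphi$. But by $\circledast_3$(b),(d), the condition $(r,t_\zeta)$ forces that $\delta$ witnesses $\varphi$. So $r^*\Vdash\varphi$. By the $\kappa^{++}$-c.c.\ there is a bound below $\kappa^{++}$ on the possible values of the least witness, and we can take it in $M$.]

Now work in a generic extension containing $r^*$, where $\kappa^+$ is regular by \ref{pres}. By induction on $\varepsilon<\kappa^+$, choose $\xi(\varepsilon)\in J$ with $\alpha_{\xi(\varepsilon)}$ above all the earlier $\beta_{\varepsilon'}$. Then choose $\beta_\varepsilon$ by $\circledast_4$ for $\zeta=\xi(\varepsilon)$. The sequence $\langle(\alpha_{\xi(\varepsilon)},\beta_\varepsilon):\varepsilon<\kappa^+\rangle$ is as required.
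\end{proof}

\section{General topology}

Regular spaces are Hausdorff. As usual $s(X)$, $\hd(X)$ and $\hL(X)$ denote the spread, the hereditary density and the hereditary Lindel\"of degree. The next claim is known (see \cite[\S3]{Sh918} and \cite[\S2]{DJ}); we include the short proof.

\begin{claim}\label{disc}
Assume $\theta^+\to(\theta,(\theta;\theta)_1)^2$, and let $X$ be regular with $\hd(X)>\theta$ or $\hL(X)>\theta$. Then $X$ has a discrete subspace of size $\theta$.
\end{claim}

\begin{proof}
$X$ has a left separated or a right separated sequence of length $\theta^+$. By regularity there are points $x_\alpha$ and open sets $U_\alpha\ni x_\alpha$, for $\alpha<\theta^+$, such that one of the following holds:
\begin{enumerate}
\item[(L)] $x_\beta\notin\overline{U_\alpha}$ whenever $\beta<\alpha$,
\item[(R)] $x_\beta\notin\overline{U_\alpha}$ whenever $\beta>\alpha$.
\end{enumerate}
Let $\mathbf c\{\alpha,\beta\}=1$ iff $x_\alpha\in U_\beta$ or $x_\beta\in U_\alpha$. A $0$-homogeneous set gives a discrete subspace. So let $\langle(\alpha_\varepsilon,\beta_\varepsilon):\varepsilon<\theta\rangle$ be a half-graph of colour $1$.

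In case (L), $x_{\beta_\zeta}\in U_{\alpha_\varepsilon}$ for $\varepsilon\le\zeta$. So $U_{\beta_\varepsilon}\setminus\overline{U_{\alpha_{\varepsilon+1}}}$ contains $x_{\beta_\varepsilon}$ and no other $x_{\beta_\zeta}$.

In case (R), $x_{\alpha_\varepsilon}\in U_{\beta_\zeta}$ for $\varepsilon\le\zeta$. So $U_{\alpha_{\varepsilon+1}}\setminus\overline{U_{\beta_\varepsilon}}$ contains $x_{\alpha_{\varepsilon+1}}$ and no other $x_{\alpha_{\zeta+1}}$.
\end{proof}

\begin{theorem}\label{top}
Assume GCH.

1) Let $\kappa$ be regular and $\nu=\nu^\kappa>\kappa^+$. Then $\bbQ_{\kappa,\nu}$ preserves cofinalities and forces:
\begin{enumerate}
\item[$(\alpha)$] $2^\kappa=\nu$ and $\kappa^{++}\to(\kappa^{++},(\kappa^+;\kappa^+)_\kappa)^2$,
\item[$(\beta)$] every regular space $X$ with $s(X)\le\kappa$ has $\hd(X),\hL(X)\le\kappa^+$.
\end{enumerate}
In particular, for $\kappa=\aleph_0$, the continuum is $\nu$ and every regular hereditarily Lindel\"of space has density $\le\aleph_1$.

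2) For every singular $\nu$ there is a cofinality preserving extension in which $2^\kappa=\kappa^{++}$ for all regular $\kappa<\nu$, and
\[
\hd(X),\hL(X)\le s(X)^+\quad\text{for every regular space }X.
\]
\end{theorem}

\begin{proof}
1) Cofinalities are preserved by \ref{basic}(1),(6) and \ref{pres}. The generic gives $\nu$ distinct members of ${}^\kappa2$, so $2^\kappa=\nu$ by \ref{pres}. Now use \ref{half}, and then \ref{disc} with $\theta=\kappa^+$.

2) Let $\bbP$ be the Easton support product of the forcings $\bbQ_{\kappa,\kappa^{++}}$ for regular $\kappa<\nu$. Then $|\bbP|\le\nu^+$. Fix a regular $\kappa<\nu$. The part $\bbP_{>\kappa}$ is $(<\kappa^+)$-complete, so the extension $\mathbf V_1$ by it has no new $\kappa$-sequences. In $\mathbf V_1$, Hypothesis \ref{hyp3} holds with $\bbL=\bbP_{<\kappa}$.

[Why? If $\kappa$ is not the successor of a regular cardinal, then $|\bbL|\le\kappa$. If $\kappa=\theta^+$ with $\theta$ regular, then $\bbL$ is the product of a forcing of size $\le\kappa$ and $\bbQ_{\theta,\theta^{++}}$. The latter has size $\kappa^+$, and it is $\kappa^+$-c.c.\ in $\mathbf V_1$ by \ref{basic}(6).]

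So by \ref{pres}, in $\mathbf V^{\bbP}$ every set of $\le\kappa$ ordinals is covered by a set of size $\kappa$ from $\mathbf V$. This holds also for regular $\kappa>\nu$, as $|\bbP|\le\kappa$. Hence all cofinalities are preserved. By \ref{pres} and \ref{half}, applied in $\mathbf V_1$, every regular $\kappa<\nu$ satisfies $2^\kappa=\kappa^{++}$ and $\kappa^{++}\to(\kappa^{++},(\kappa^+;\kappa^+)_\kappa)^2$ in $\mathbf V^{\bbP}$.

Every other infinite cardinal $\kappa$ has $2^\kappa=\kappa^+$. For $\kappa>\nu$ this follows from $|\bbP|\le\kappa$. A singular $\kappa\le\nu$ remains a strong limit, so by the covering above
\[
2^\kappa=\kappa^{\cf(\kappa)}\le\kappa^+\cdot2^{\cf(\kappa)}=\kappa^+.
\]
For these $\kappa$ the Erd\H os--Rado theorem gives $\kappa^{++}\to(\kappa^+)^2_2$.

So in $\mathbf V^{\bbP}$ we have $\kappa^{++}\to(\kappa^+,(\kappa^+;\kappa^+)_1)^2$ for every infinite $\kappa$. Apply \ref{disc} with $\theta=s(X)^+$.
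\end{proof}

\begin{remark}\label{many}
We do not know whether the bound in \ref{top}(2) can hold for all spaces when the continuum is much larger than $\aleph_2$. Adding more kinds of support, as in \cite[\S2]{Sh918}, meets an obstacle.

In the notation of that paper, take $\lambda=\aleph_0$ and a condition whose domain meets $\aleph_3$ classes of $E_{\aleph_0}$. An extension can enlarge only finitely many of these classes. So above this condition the forcing is a product, one factor of which adds $\aleph_3$ Cohen reals. The Cohen generic colouring of $[\aleph_3]^2$ has no homogeneous half-graph of length $\omega_1$; see \cite[\S3]{Uh}. We do not see how to reconcile this with the relation $\aleph_3\to(\aleph_1,(\aleph_1;\aleph_1)_1)^2$ asserted there for a large continuum. This is why \S3 uses only two kinds of support and is proved from scratch.
\end{remark}

\end{document}
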